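\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Obs}[Teo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Llr}{\Longleftrightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Short proofs for MacLane-Vaqui\'e key polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Novacoski's theorem that limit key polynomials are limit MacLane-Vaqui\'e key polynomials. It rests on a direct proof that the truncation at a key polynomial is a Gauss valuation of the Taylor expansion. We also give a short proof, under a weaker hypothesis, of his criterion for a map defined on $q$-expansions to be a valuation.
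\end{abstract}

\maketitle

\section{Introduction}
MacLane \cite{Mac} described the extensions to $K[x]$ of a discrete valuation of a field $K$ by successive augmentations, each governed by a key polynomial. Vaqui\'e \cite{Vaq} treated arbitrary valuations by adding limit key polynomials. A second notion of key polynomial appears in \cite{DMS} and \cite{NS}. It is defined by an invariant $\epsilon(Q)$ built from the Hasse derivatives $\partial_kQ$, and it is used to truncate a given valuation $\nu$ to a smaller one, $\nu_Q$.

Decaup, Mahboub and Spivakovsky \cite{DMS} compared the two notions in the non-limit case. The limit case is Theorem 6.2 of Novacoski's paper \cite{Nov}, restated below as Theorem \ref{main}. His proof uses the results of \cite{NS} on derivatives and on the ordering of key polynomials, the structure of the graded algebra of $\nu_Q$, and a stabilization lemma for families of valuations. The limit case is also treated in \cite{AFF}, which builds on \cite{DMS}, \cite{NS} and the structure theory of \cite{NartKP}. An approach through balls in the algebraic closure of $K$ is developed in \cite{NNP}.

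Our proof starts from the definitions and quotes no result on key polynomials. Its main step (Theorem \ref{taylor}) is the identity
\begin{equation}\label{formula}
\nu_Q(f)=\min_{k\geq 0}\{\nu(\partial_kf)+k\epsilon(Q)\},
\end{equation}
which takes a few lines once $\epsilon(Q)$ is lowered by an infinitesimal. The right hand side is a valuation by Gauss's lemma, and it depends on $Q$ only through $\epsilon(Q)$. So the facts that truncations are valuations, that they are ordered by $\epsilon$, and that their values either stabilize or increase strictly can all be read from \eqref{formula}. One Euclidean division then settles the ordinary case and the limit case together.

The ingredients have precedents. The right hand side of \eqref{formula} is the additive form of the seminorms that Berkovich uses to contract analytic spaces \cite[Chapter 6]{Ber}. The Newton polygon of $f(x+T)$ is studied in \cite{BL}, in an argument credited there to Kuhlmann. The inequality $\leq$ in \eqref{formula} follows from the derivative estimates of \cite{DMS} and \cite{NS}, and the equality can be deduced from the description of $\nu_Q$ over the algebraic closure (see Remark \ref{closure}). The division argument is that of Theorem 1.15 of \cite{Vaq}, also used in \cite{Nov}. Our contribution is to prove \eqref{formula} directly and to derive the comparison theorem from it.

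We also reprove the other main result of \cite{Nov}, its Theorem 1.1. Let $\Gamma$ be an ordered abelian group, which we enlarge so that it is divisible and contains all the finite values under consideration. Put $\Gamma_\infty=\Gamma\cup\{\infty\}$, with $0\cdot\infty=0$. A \textbf{valuation} on $K[x]$ is a map $\mu:K[x]\lra\Gamma_\infty$ such that, for all $f$ and $g$,
\begin{description}
\item[(V1)] $\mu(fg)=\mu(f)+\mu(g)$;
\item[(V2)] $\mu(f+g)\geq\min\{\mu(f),\mu(g)\}$;
\item[(V3)] $\mu(1)=0$ and $\mu(0)=\infty$.
\end{description}
Nonzero polynomials may have value $\infty$. Let $K[x]_n$ be the set of polynomials of degree less than $n$. If $\deg(q)=n\geq1$, each $f\in K[x]$ has a unique \textbf{$q$-expansion} $f=\sum_i f_iq^i$ with $f_i\in K[x]_n$.

\begin{Teo}\label{criterion}
Let $q$ have degree $n\geq 1$, let $\gamma\in\Gamma_\infty$, and let $\mu:K[x]_n\lra\Gamma_\infty$ satisfy \textbf{(V2)} and $\mu(0)=\infty$. Suppose that
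\begin{equation}\label{hyp}
\mu(c)=\mu(u)+\mu(v)\leq\mu(a)+\gamma
\end{equation}
whenever $uv=aq+c$ with $u,v,a,c\in K[x]_n$. Then the map defined on $q$-expansions by $\mu'(f)=\min_i\{\mu(f_i)+i\gamma\}$ satisfies \textbf{(V1)} and \textbf{(V2)}.
\end{Teo}

Section \ref{seccrit} contains the proof of Theorem \ref{criterion} and is independent of the rest. We prove \eqref{formula} in Section \ref{seckey}, carry out the division argument in Section \ref{secMV}, and obtain the comparison theorem in Section \ref{seccomp}.

\section{Proof of Theorem \ref{criterion}}\label{seccrit}
The proof in \cite{Nov} estimates every contribution to a suitable coefficient of $fg$. We instead discard low order terms, as in a familiar proof of Gauss's lemma, so that only the constant coefficient is needed.

\begin{proof}[Proof of Theorem \ref{criterion}]
Expansions are added coefficientwise, so $\mu'$ satisfies \textbf{(V2)}. Clearly $\mu'(qf)=\gamma+\mu'(f)$. Also $\mu'(-f)=\mu'(f)$, because \eqref{hyp} and $(-u)^2=u^2$ give $2\mu(-u)=2\mu(u)$. For $u,v\in K[x]_n$ the $q$-expansion of $uv$ has the form $c+aq$, so $\mu'(uv)=\mu(u)+\mu(v)$ by \eqref{hyp}. Applying \textbf{(V2)} to $fg=\sum f_ig_jq^{i+j}$, we get
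\[
\mu'(fg)\geq\mu'(f)+\mu'(g)\quad\mbox{for all }f,g\in K[x].
\]

Suppose that the inequality is strict for some pair $(f,g)$. Then $\mu'(f)$ and $\mu'(g)$ are finite, and we choose the pair with $\deg(f)+\deg(g)$ minimal. Write $f=f_0+qF$. If $\mu(f_0)>\mu'(f)$, then $\mu'(f)=\gamma+\mu'(F)$, and both $fg$ and $f_0g$ have value greater than $\mu'(f)+\mu'(g)$. Hence
\[
\gamma+\mu'(Fg)=\mu'(fg-f_0g)>\gamma+\mu'(F)+\mu'(g),
\]
and $(F,g)$ contradicts minimality. So $\mu(f_0)=\mu'(f)$, and likewise $\mu(g_0)=\mu'(g)$. But $fg$ and $f_0g_0$ have the same remainder $c$ modulo $q$, whence
\[
\mu'(fg)\leq\mu(c)=\mu(f_0)+\mu(g_0)=\mu'(f)+\mu'(g),
\]
a contradiction.
\end{proof}

\begin{Obs}
In \cite{Nov}, $\mu$ is defined on a multiplicatively closed set containing $K[x]_n$, and the hypothesis is $\mu(c)=\mu(uv)=\mu(u)+\mu(v)<\mu(a)+\gamma$. This implies \eqref{hyp}. (When $\mu(0)=\infty$, the strict inequality must be read for $uv\neq0$, and \eqref{hyp} is automatic for $uv=0$.) The condition $\mu(0)=\infty$ is not stated there. If it fails, then $\mu(0)=\mu(0)+\mu(u)$ forces $\mu=0$ on $K[x]_n$, so $\gamma>0$ and $\mu'=0$, and the conclusion is trivial.
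\end{Obs}

\section{Key polynomials}\label{seckey}
From now on $\nu$ is a fixed valuation on $K[x]$. The Hasse derivatives are defined by $f(x+T)=\sum_{k\geq0}(\partial_kf)T^k$. For nonconstant $f$ with $\nu(f)<\infty$, put
\[
\epsilon(f)=\max\left\{\frac{\nu(f)-\nu(\partial_kf)}{k}\ \Big|\ k\geq1,\ \nu(\partial_kf)<\infty\right\}.
\]
The index $k=\deg(f)$ always occurs here, since $\partial_kf$ is then a nonzero constant. Put $\epsilon(f)=\infty$ for nonconstant $f$ with $\nu(f)=\infty$, and $\epsilon(f)=-\infty$ for $f\in K$.

\begin{Def}
A monic nonconstant $Q$ is a \textbf{key polynomial} if $\epsilon(f)<\epsilon(Q)$ whenever $\deg(f)<\deg(Q)$. The \textbf{truncation} of $\nu$ at a monic nonconstant $Q$ is given on $Q$-expansions by $\nu_Q(f)=\min_i\nu(f_iQ^i)$. We write $\Psi(Q)$ for the set of monic polynomials of least degree among those $f$ with $\nu_Q(f)<\nu(f)$.
\end{Def}

\begin{Def}
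A monic $Q$ is a \textbf{limit key polynomial} if there is a key polynomial $Q_-$ such that:
\begin{description}
\item[(K1)] $\Psi(Q_-)$ is nonempty and its elements have degree $\deg(Q_-)$;
\item[(K2)] $\{\nu(P)\mid P\in\Psi(Q_-)\}$ has no largest element;
\item[(K3)] $\nu_P(Q)<\nu(Q)$ for all $P\in\Psi(Q_-)$;
\item[(K4)] no polynomial of degree less than $\deg(Q)$ satisfies \textbf{(K3)}.
\end{description}
\end{Def}

For $\delta\in\Gamma$, define
\[
w_\delta(f)=\min_{k\geq0}\{\nu(\partial_kf)+k\delta\}.
\]
This is finite for $f\neq0$. The term with $k=0$ is $\nu(f)$, so $w_\delta\leq\nu$, and the definition of $\epsilon$ says that
\begin{equation}\label{test}
w_\delta(f)<\nu(f)\Llr\epsilon(f)>\delta.
\end{equation}
Every finite term with $k\geq1$ increases strictly with $\delta$. Therefore
\begin{equation}\label{grow}
w_\delta(f)<w_{\delta'}(f)\quad\mbox{if }\epsilon(f)>\delta\mbox{ and }\delta'>\delta.
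\end{equation}

\begin{Teo}\label{taylor}
Every $w_\delta$ is a valuation. If $Q$ is a key polynomial, then $\nu_Q=w_{\epsilon(Q)}$ when $\nu(Q)<\infty$, and $\nu_Q=\nu$ otherwise.
\end{Teo}
\begin{proof}
Order $\Gamma\times\Z$ lexicographically, identify $\Gamma$ with $\Gamma\times\{0\}$, and set
\[
\eta=(\delta,-1),\qquad W(f)=\min_{k\geq0}\{\nu(\partial_kf)+k\eta\}.
\]
The map $W$ satisfies \textbf{(V2)} and \textbf{(V3)}. For $f\neq 0$ the minimum is attained at a single index, because the $k$-th term, if finite, has second coordinate $-k$. Let $i$ and $j$ be these indices for nonzero $f$ and $g$. We have $\partial_k(fg)=\sum_{r+s=k}\partial_rf\,\partial_sg$ and
\[
\nu(\partial_rf\,\partial_sg)+(r+s)\eta\geq W(f)+W(g),
\]
with equality exactly for $(r,s)=(i,j)$. Hence $W(fg)=W(f)+W(g)$. Thus $W$ is a valuation, and so is its first coordinate $w_\delta$.

Let $Q$ be a key polynomial and let $f=\sum f_iQ^i$ be the expansion of some $f\neq0$. If $\nu(Q)=\infty$, then $\nu_Q(f)=\nu(f_0)=\nu(f)$. Otherwise take $\delta=\epsilon(Q)$, so that $W(Q)=(\nu(Q),-d)$ for some $d\geq1$. Each nonzero $f_i$ has $\epsilon(f_i)<\delta$, so $W(f_i)=(\nu(f_i),0)$. The values
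\[
W(f_iQ^i)=\big(\nu(f_iQ^i),-id\big)\qquad(f_i\neq0)
\]
are therefore pairwise distinct, and $W(f)$ is the least of them. Taking first coordinates gives $w_\delta(f)=\nu_Q(f)$.
\end{proof}

\begin{Obs}\label{closure}
Let $\overline\nu$ extend $\nu$ to $\overline K[x]$, and let $a\in\overline K$ satisfy $\overline\nu(x-a)=\epsilon(Q)<\infty$. Theorem \ref{taylor}, applied to $Q$ and to the key polynomial $x-a$ of $\overline\nu$, shows that $\overline\nu_{x-a}$ restricts to $\nu_Q$. This recovers a theorem of \cite{BL} and \cite{NSS}. We do not use it below.
\end{Obs}

\section{MacLane-Vaqui\'e key polynomials and augmented valuations}\label{secMV}
We recall the definitions used in \cite{Nov}. Let $\mu$ be a valuation that is finite on nonzero polynomials. For $f\neq0$, write $f\sim_\mu g$ if $\mu(f-g)>\mu(f)$, that is, if $f$ and $g$ have the same initial form. Write $P\mid_\mu f$ if $f\sim_\mu hP$ for some $h\in K[x]$.

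\begin{Def}
A monic $P$ is a \textbf{MacLane-Vaqui\'e key polynomial} for $\mu$ if, for all nonzero $f$ and $g$,
\begin{description}
\item[(KP1)] $P\mid_\mu fg$ implies $P\mid_\mu f$ or $P\mid_\mu g$;
\item[(KP2)] $P\mid_\mu f$ implies $\deg(f)\geq\deg(P)$.
\end{description}
For such $P$ and for $\gamma>\mu(P)$, the \textbf{augmentation} $[\mu;P,\gamma]$ is the map given on $P$-expansions by $f\mapsto\min_i\{\mu(f_i)+i\gamma\}$. Use of this symbol includes the assertion that $P$ and $\gamma$ satisfy these conditions.
\end{Def}

\begin{Def}\label{family}
Let $\F=\{(\nu_\alpha,Q_\alpha,\gamma_\alpha)\}_{\alpha\in A}$, where $A$ is totally ordered and the $\nu_\alpha$ are valuations. We call $\F$ a \textbf{family of augmented iterated valuations} if each non-minimal $\alpha$ admits $\alpha_-<\alpha$ such that $\nu_\alpha=[\nu_{\alpha_-};Q_\alpha,\gamma_\alpha]$ and the following hold.
\begin{description}
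\item[(i)] If $\alpha$ has an immediate predecessor, it is $\alpha_-$. Unless this predecessor is minimal, $Q_{\alpha_-}\nsim_{\nu_{\alpha_-}}Q_\alpha$ and $\deg(Q_{\alpha_-})\leq\deg(Q_\alpha)$.
\item[(ii)] Otherwise $\deg(Q_{\alpha_-})=\deg(Q_\alpha)$, and for $\alpha_-<\beta<\alpha$ we have $\nu_\beta=[\nu_{\alpha_-};Q_\beta,\gamma_\beta]$ and $\nu_\alpha=[\nu_\beta;Q_\alpha,\gamma_\alpha]$.
\end{description}
The family is \textbf{continued} if, in addition, the $Q_\alpha$ have a common degree, there is no largest $\gamma_\alpha$, and some valuation $\mu$ satisfies $\nu_\alpha=[\mu;Q_\alpha,\gamma_\alpha]$ for all $\alpha$.
\end{Def}

``For large $\alpha$'' means for all $\alpha\geq\alpha_0$, for some $\alpha_0$ in the index set. A polynomial $f$ is \textbf{stable} if $\nu_\alpha(f)$ is constant for large $\alpha$, and this constant is denoted by $\nu_\F(f)$.

\begin{Def}
Let $\F$ be continued, and write $P\mid_\F f$ if $P\mid_{\nu_\alpha}f$ for large $\alpha$. A monic $P$ is a \textbf{limit MacLane-Vaqui\'e key polynomial} for $\F$ if \textbf{(KP1)} and \textbf{(KP2)} hold with $\mid_\F$ in place of $\mid_\mu$. If moreover all polynomials of smaller degree are stable and $\gamma>\nu_\alpha(P)$ for all $\alpha$, then $[\nu_\F;P,\gamma]$ is the map $f\mapsto\min_i\{\nu_\F(f_i)+i\gamma\}$.
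\end{Def}

The next result covers both kinds of augmentation. For a nonempty set $\Delta\subseteq\Gamma$, put
\[
U_\Delta=\{f\in K[x]\mid\epsilon(f)>\delta\mbox{ for all }\delta\in\Delta\}.
\]
By \eqref{test}, if $f\in U_\Delta$ then $w_\delta(f)<\nu(f)$ for all $\delta\in\Delta$, and if $f\notin U_\Delta$ then $w_\delta(f)=\nu(f)$ for large $\delta\in\Delta$.

\begin{Prop}\label{division}
Let $P$ be a monic polynomial of least degree in $U_\Delta$.
\begin{description}
\item[(i)] $P$ is a key polynomial, and for each $f=\sum f_iP^i$ we have $\nu_P(f)=\min_i\{w_\delta(f_i)+i\nu(P)\}$ for large $\delta\in\Delta$.
\item[(ii)] A nonzero $f$ lies in $U_\Delta$ if and only if $P\mid_{w_\delta}f$ for large $\delta\in\Delta$. This divisibility relation satisfies \textbf{(KP1)} and \textbf{(KP2)}.
\end{description}
\end{Prop}
\begin{proof}
If $\deg(r)<\deg(P)$, then $r\notin U_\Delta$. So $\epsilon(r)<\epsilon(P)$, and $w_\delta(r)=\nu(r)$ for large $\delta$. This proves \textbf{(i)}.

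For \textbf{(ii)}, note that $w_\delta(hP)<\nu(hP)$ for all $h\neq0$ and all $\delta\in\Delta$. Take $f\in U_\Delta$ and write $f=hP+r$ with $\deg(r)<\deg(P)$. Then $h\neq 0$, and for large $\delta$,
\[
w_\delta(f-hP)=\nu(r)\geq\min\{\nu(f),\nu(hP)\}>\min\{w_\delta(f),w_\delta(hP)\}.
\]
This forces $w_\delta(f)=w_\delta(hP)$ and $f\sim_{w_\delta}hP$. Conversely, if $f\sim_{w_\delta}hP$ for some $h$, then $\nu(f-hP)$ and $\nu(hP)$ both exceed $w_\delta(f)$. Hence so does $\nu(f)$, that is, $\epsilon(f)>\delta$. If this happens for large $\delta$, then $f\in U_\Delta$.

Now \textbf{(KP2)} is the minimality of $\deg(P)$. For \textbf{(KP1)}, let $f,g\notin U_\Delta$. For large $\delta$ the valuations $w_\delta$ and $\nu$ agree on $f$ and on $g$, hence on $fg$. So $fg\notin U_\Delta$.
\end{proof}

\section{Key polynomials vs MacLane-Vaqui\'e key polynomials}\label{seccomp}
Taking $\Delta$ to be a single point gives the non-limit comparison of \cite{DMS}.

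\begin{Cor}\label{ordinary}
If $P$ is a key polynomial and $P'\in\Psi(P)$, then $P'$ is a key polynomial and $\nu_{P'}=[\nu_P;P',\nu(P')]$.
\end{Cor}
\begin{proof}
Since $\nu_P\neq\nu$, Theorem \ref{taylor} gives $\nu_P=w_{\epsilon(P)}$. By \eqref{test}, $P'$ is monic of least degree in $U_{\{\epsilon(P)\}}$. Apply Proposition \ref{division}.
\end{proof}

In the next theorem $\Psi(Q_-)$ is ordered by $\epsilon$. To obtain a total order we keep one polynomial for each value of $\epsilon$. The choice is arbitrary: the proof shows that $\nu_P$ and $\nu(P)$ depend only on $\epsilon(P)$.

\begin{Teo}[Theorem 6.2 of \cite{Nov}]\label{main}
Let $Q$ be a limit key polynomial for $\nu$, with $Q_-$ as in \textbf{(K1)}--\textbf{(K4)}. Then
\[
\F=\{(\nu_P,P,\nu(P))\}_{P\in\Psi(Q_-)},
\]
ordered by $\epsilon$, is a continued family of augmented iterated valuations. The polynomial $Q$ is a limit MacLane-Vaqui\'e key polynomial for $\F$, and $\nu_Q$ is a valuation equal to $[\nu_\F;Q,\nu(Q)]$.
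\end{Teo}
\begin{proof}
By Corollary \ref{ordinary}, each $P\in\Psi(Q_-)$ is a key polynomial and $\nu_P=[\nu_{Q_-};P,\nu(P)]$. By \textbf{(K2)}, $\nu(P)$ is finite, so $\nu_P=w_{\epsilon(P)}$.

Take $P,P'\in\Psi(Q_-)$. They are monic of the same degree, so
\[
\nu_P(P')=\min\{\nu(P'-P),\nu(P)\}.
\]
This equals $\nu(P')$ exactly when $\nu(P')\leq\nu(P)$. In view of \eqref{test},
\[
\epsilon(P)<\epsilon(P')\Llr\nu_P(P')<\nu(P')\Llr\nu(P)<\nu(P').
\]
Suppose that these conditions hold. Then $P'\in\Psi(P)$, because $\nu_P=\nu$ in degrees below $\deg(P)$. So $\nu_{P'}=[\nu_P;P',\nu(P')]$ by Corollary \ref{ordinary}. Also $\nu_P(P-P')=\nu(P-P')=\nu(P)=\nu_P(P)$, so $P\nsim_{\nu_P}P'$. As this is true for every pair, conditions \textbf{(i)} and \textbf{(ii)} of Definition \ref{family} hold, with $\alpha_-$ the immediate predecessor if there is one and any smaller index otherwise. By \textbf{(K2)} the family is continued, with $\mu=\nu_{Q_-}$.

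Let $\Delta=\{\epsilon(P)\mid P\in\Psi(Q_-)\}$. This set has no largest element, and the valuations of $\F$ are the $w_\delta$ with $\delta\in\Delta$. By \eqref{test}, conditions \textbf{(K3)} and \textbf{(K4)} say that $Q$ has least degree in $U_\Delta$. Proposition \ref{division} \textbf{(ii)} now states that $Q$ is a limit MacLane-Vaqui\'e key polynomial for $\F$.

Finally, $\nu(Q)>\nu_P(Q)$ for all $P$ by \textbf{(K3)}, and polynomials of degree less than $\deg(Q)$ lie outside $U_\Delta$, so they are stable. By Proposition \ref{division} \textbf{(i)}, $\nu_Q=[\nu_\F;Q,\nu(Q)]$ and $Q$ is a key polynomial. Hence $\nu_Q$ is a valuation by Theorem \ref{taylor}.
\end{proof}

\begin{Obs}
By \eqref{grow}, the values $\nu_P(f)$ increase strictly along $\F$ for every $f\in U_\Delta$. So $U_\Delta$ is exactly the set of unstable polynomials, and a monic polynomial satisfies \textbf{(K3)} and \textbf{(K4)} if and only if it is unstable of least degree. The latter property is taken as the definition of a limit key polynomial for a family in \cite{AFF} and \cite{NartMLV}, so the theorem holds in that sense as well.
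\end{Obs}

\end{document}
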